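\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{{\bf A short proof of the characterization of \\ maximal ambiguously \boldmath$k$-colorable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  {\sc Kriesell} described by $k \times k$-matrices the graphs that are edge-maximal subject to having more than one
  partition into at most $k$ anticliques. We give a short proof of his theorem. It starts from the observation that three
  vertices spanning a single edge force such a graph to have exactly two of these partitions.
  We also give a short derivation of the corresponding extremal numbers and extremal graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $[k]:=\{1,\dots,k\}$. A vertex set spanning no edge is an {\em anticlique}.
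By a {\em $k$-coloring} we mean a partition of the vertex set into at most $k$ nonempty anticliques, its {\em classes};
the classes carry no labels. A {\em non-edge} is a pair of distinct nonadjacent vertices.
Following \cite{Kriesell}, we call $G$ {\em ambiguously $k$-colorable} if it has at least two $k$-colorings, and
{\em maximal ambiguously $k$-colorable} if, in addition, $G+xy$ has at most one for every non-edge $xy$.

{\sc Kriesell} came to these graphs from his work on {\sc Hadwiger}'s Conjecture for uniquely colorable graphs
\cite{KriesellUnique}, and he determined all of them in \cite{Kriesell}. We know of no other proof of his result,
and our purpose is to give a simpler one.

To state it, let $A$ be a $k \times k$-matrix of non-negative integers. The graph $G(A)$ has the vertices $(i,j,t)$ with
$i,j \in [k]$ and $1 \leq t \leq A(i,j)$, and two of them are adjacent exactly when they differ in both the first and the second coordinate.
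An $r \times r$-matrix is {\em fully indecomposable} if there are no nonempty $I,J \subseteq [r]$ with $|I|+|J|=r$ such that it vanishes on $I \times J$.
The matrix $A$ is {\em desirable} if it is of one of four types.
\begin{itemize}
  \item {\em Tiny:} $A$ is diagonal, and its diagonal consists of exactly one $2$, at least two $0$s, and otherwise $1$s.
  \item {\em Small:} $A$ is diagonal, and its diagonal consists of at least one $2$, exactly one $0$, and otherwise $1$s.
  \item {\em Special:} The diagonal is positive, and the off-diagonal entries sum to $1$.
  \item {\em Normal:} The diagonal is positive, and $A=\left(\begin{smallmatrix} M & 0 \\ 0 & D \end{smallmatrix}\right)$,
    where $M$ is fully indecomposable of size $r \geq 2$ and $D$ is diagonal (possibly empty).
\end{itemize}

\begin{theorem}[Kriesell \cite{Kriesell}]
  \label{TMain}
  For every $k \geq 1$, the maximal ambiguously $k$-colorable graphs are, up to isomorphism, exactly the graphs $G(A)$
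  with $A$ a desirable $k \times k$-matrix.
\end{theorem}

Our proof saves work in three places. First, we count the colorings before analyzing any structure.
A look at three vertices shows that a maximal ambiguously $k$-colorable graph is either complete multipartite or
has exactly two $k$-colorings and no $(k-1)$-coloring. In \cite{Kriesell}, this count is a consequence of the finished classification.
Second, with the count available, a single covering argument yields ``special or normal''. This replaces the case distinction on
nested color classes in \cite{Kriesell} and the construction of an edge that can be added in each case.
Third, the sufficiency proof in \cite{Kriesell} uses a lemma on closed walks and an induction along such a walk, in order to transfer a coloring
to an auxiliary bipartite graph. We need neither the walks nor the auxiliary graph.

Several ingredients come from \cite{Kriesell}: the splitting of classes in the tiny and small cases,
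the intersection matrix of two colorings, the use of {\sc Hall}'s Theorem to make its diagonal positive, and the mixing of two colorings
along a zero submatrix. The end of Section \ref{SSufficiency} is {\sc Kriesell}'s argument on centers of stars, applied directly to the color classes.
Behind it lies the classical correspondence between fully indecomposable matrices and bipartite graphs whose only minimum vertex covers are
their two sides (see \cite[Section 3]{LevitMandrescu} and the references there).
The only result we quote in proving Theorem \ref{TMain} is {\sc Hall}'s Theorem \cite{Hall}: a bipartite graph with two sides of size $k$
has a perfect matching if, for every $s$, any $s$ vertices of the first side together have at least $s$ neighbors.

We say that a coloring {\em separates} $xy$ if $x$ and $y$ are in different classes.
The $k$-colorings of $G+xy$ are those $k$-colorings of $G$ which separate $xy$, so maximality can be used in the following form.
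\begin{itemize}
  \item[$(*)$] {\em An ambiguously $k$-colorable graph is maximal if and only if each non-edge is separated by at most one of its $k$-colorings.}
\end{itemize}

Sections \ref{SSufficiency} and \ref{SNecessity} contain the two directions of Theorem \ref{TMain}.
Section \ref{STuran} shortens the proof of the {\sc Tur\'an} type result of \cite{Kriesell},
and Section \ref{SOpen} concerns graphs with more than two colorings.

\section{Sufficiency}
\label{SSufficiency}

Let $A$ be a desirable $k \times k$-matrix and $G:=G(A)$.

\medskip
{\bf Case 1.} {\em $A$ is tiny or small.}

Then $G$ is complete multipartite with $q$ parts, of which $m$ have two vertices and the others one,
and $\min\{m,k-q\}=1$. Every anticlique lies within a part, so the $k$-colorings arise by splitting either none or exactly one of the $m$ pairs.
There are $m+1 \geq 2$ of them, and each non-edge is separated by just one. Hence $(*)$ applies.

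\medskip
{\bf Case 2.} {\em $A$ is special or normal.}

Let the {\em row} $R_i$ be the set of vertices with first coordinate $i$, and the {\em column} $C_j$ the set of those with second coordinate $j$.
The rows form a $k$-coloring, and so do the columns. The two are distinct, since there is a vertex $(i,j,1)$ with $i \neq j$, and it
shares its row but not its column with $(i,i,1)$. No non-edge is separated by both.
By $(*)$, it suffices to show that $G$ has no third $k$-coloring.

Every anticlique lies in a row or in a column. Indeed, if two of its vertices are in different rows, then they share a column,
and each vertex outside that column is adjacent to at least one of them.
As the vertices $(i,i,1)$ form a clique, the classes of any $k$-coloring can be numbered $X_1,\dots,X_k$ with $(i,i,1) \in X_i$, and then
\[ X_i \subseteq R_i \quad \mbox{or} \quad X_i \subseteq C_i \qquad \mbox{for each } i \in [k]. \]
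In particular, each vertex $(i,j,t)$ lies in $X_i$ or in $X_j$.
If $A$ is special, then only one vertex has a choice, and we are done.

If $A$ is normal, set $I:=\{i \in [r]:\, X_i \subseteq C_i\}$ and $J:=[r]-I$.
A vertex $(i,j,t)$ with $i \in I$ and $j \in J$ would lie neither in $X_i \subseteq C_i$ nor in $X_j \subseteq R_j$.
So $M$ vanishes on $I \times J$, and therefore $I$ or $J$ is empty.
Since $R_i=C_i$ for $i>r$, we get $X_i \subseteq R_i$ for all $i \in [k]$, or $X_i \subseteq C_i$ for all $i \in [k]$.
As the $X_i$ cover $V(G)$, they are the rows or the columns.
\hspace*{\fill}$\Box$

\section{Necessity}
\label{SNecessity}

Suppose that $G$ is maximal ambiguously $k$-colorable.

\medskip
{\bf Case 1.} {\em $G$ is complete multipartite, with $q$ parts.}

Since $G$ has at least two $k$-colorings, $q<k$ and some part has more than one vertex.
If a part contained $x$, $y$ and a third vertex, then splitting off $\{x\}$ or $\{y\}$ would give two $k$-colorings separating $xy$, contrary to $(*)$.
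So $m \geq 1$ parts are pairs and the others are singletons.
If $m \geq 2$ and $k-q \geq 2$, then we could split one pair either alone or along with a second one, again contrary to $(*)$.
Hence $\min\{m,k-q\}=1$. The diagonal matrix $A$ listing the sizes of the parts and $k-q$ zeros is thus tiny or small, and $G \cong G(A)$.

\medskip
{\bf Case 2.} {\em $G$ is not complete multipartite.}

\medskip
{\bf Claim.} $G$ has exactly two $k$-colorings and no $(k-1)$-coloring.

\medskip
Being equal or nonadjacent is not a transitive relation on $V(G)$, so there are non-edges $xy$, $yz$ such that $xz$ is an edge.
Every $k$-coloring separates $xy$ or $yz$, and by $(*)$ each of these is separated at most once.
So there are exactly two $k$-colorings, and neither separates both $xy$ and $yz$.
From a $(k-1)$-coloring we would obtain a $k$-coloring separating both, by giving $y$ a class of its own. The Claim follows.

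\medskip
Let ${\cal R}=\{R_1,\dots,R_k\}$ and ${\cal C}=\{C_1,\dots,C_k\}$ be the two $k$-colorings. Call their classes rows and columns,
and set $A(i,j):=|R_i \cap C_j|$. By $(*)$, two vertices are adjacent exactly when both colorings separate them, so $G \cong G(A)$.

Any $s$ rows together meet at least $s$ columns, because the columns they meet and the other $k-s$ rows are anticliques covering $V(G)$, and $G$ has no $(k-1)$-coloring.
By {\sc Hall}'s Theorem, we may number the columns so that there is a vertex $z_i \in R_i \cap C_i$ for each $i$.
Renumbering rows and columns simultaneously, we may assume that $R_i \neq C_i$ exactly for $i \leq r$.
Then $A=\left(\begin{smallmatrix} M & 0 \\ 0 & D \end{smallmatrix}\right)$ has a positive diagonal, with $M$ of size $r$ and $D$ diagonal.
As ${\cal R} \neq {\cal C}$, the matrix $A$ is not diagonal, so $r \geq 2$.
If $M$ is fully indecomposable, then $A$ is normal.

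Otherwise $M$ vanishes on $I \times J$ for some nonempty $I,J \subseteq [r]$ with $|I|+|J|=r$.
The diagonal being positive, $I$ and $J$ partition $[r]$. Set
\[ L_i:=C_i \ \mbox{ for } i \in I, \qquad L_i:=R_i \ \mbox{ for } i \in [k]-I. \]
These $k$ anticliques cover $V(G)$: a vertex of $R_i \cap C_j$ lies in $L_i$ if $i \notin I$, and if $i \in I$ then $j \in I$, so it lies in $L_j$.
Each $z_i$ lies in $L_i$ only.
If the $L_i$ were pairwise disjoint, they would form a third $k$-coloring, since $L_i \neq R_i$ for $i \in I$ and $L_j \neq C_j$ for $j \in J$.
So some vertex $v$ lies in two of them.

Assign every other vertex to one fixed $L_i$ containing it. The two options for $v$ complete this to two distinct $k$-colorings,
both with $z_i$ in the $i$th class for all $i$. By the Claim, they are ${\cal R}$ and ${\cal C}$.
Thus $v$ is the one and only vertex whose row and column have different indices, and $A$ is special.
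Theorem \ref{TMain} is proved.
\hspace*{\fill}$\Box$

\section{A Tur\'an type consequence}
\label{STuran}

Fix $k$. The {\em weight} of a sequence $n_1,\dots,n_k$ of non-negative integers is $\sum_i \binom{n_i}{2}$, and the sequence is {\em balanced}
if any two terms differ by at most $1$. Let $w(n)$ be the least weight of such a sequence with sum $n$.
It is attained exactly by the balanced sequences, since moving a unit from $n_i$ to $n_j \leq n_i-2$ lowers the weight.
Increasing a smallest term of a balanced sequence by $1$ shows that
\[ w(n+1)=w(n)+\lfloor n/k \rfloor. \]
By {\sc Tur\'an}'s Theorem \cite{Turan}, the largest number $\ex(n,K_{k+1})$ of edges in a $K_{k+1}$-free graph on $n$ vertices is $\binom{n}{2}-w(n)$.

The next result is Theorem 2 of \cite{Kriesell}. Our (ii) expresses by one condition the graphs obtained there from three kinds of
``very special'' matrices, and (iii) describes the ``mininormal'' matrices.
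The proof becomes short if one compares with sequences of sum $n+1$ rather than $n$.

\begin{theorem}[Kriesell \cite{Kriesell}]
  For $n,k \geq 2$, the largest number of edges of an ambiguously $k$-colorable graph of order $n$ equals
  $\ex(n,K_{k+1})-\max\{1,\lfloor n/k \rfloor\}$. Up to isomorphism, the extremal graphs are the graphs $G(A)$ of order $n$ for which the $k \times k$-matrix $A$ is
  \begin{itemize}
    \item[(i)] tiny or small, or
    \item[(ii)] special, with its off-diagonal $1$ at $(i,j)$, and adding $1$ to each of $A(i,i)$ and $A(j,j)$ makes the diagonal balanced, or
    \item[(iii)] normal, with $M=\left(\begin{smallmatrix} 1 & 1 \\ 1 & 1 \end{smallmatrix}\right)$ and all diagonal entries of $D$ in $\{2,3\}$.
  \end{itemize}
\end{theorem}

{\bf Proof.}
An extremal graph is maximal, so by Theorem \ref{TMain} we need only consider the graphs $G(A)$ of order $n$ with $A$ desirable.
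Such an $A$ is tiny exactly if $n<k$. For $2 \leq n<k$ a tiny matrix with entry sum $n$ exists, and each one gives $K_n$ minus an edge, as required.

Now let $n \geq k$, and let $N$ be the number of non-edges of $G(A)$.
We show that $N \geq w(n+1)$, with equality exactly in the listed cases.

If $A$ is small, then replacing the $0$ on its diagonal by $1$ gives a balanced sequence of sum $n+1$ and weight $N$.

If $A$ is special, then the off-diagonal vertex $(i,j,1)$ is in $A(i,i)+A(j,j)$ non-edges.
So the modified diagonal in (ii) has sum $n+1$ and weight $N$, and the assertion follows.

If $A$ is normal, let $s$ be the least size among $R_1,\dots,R_r,C_1,\dots,C_r$, with rows and columns as in Section \ref{SSufficiency}.
By symmetry, assume $s=|R_1|$. Each row and each column of $M$ has at least two nonzero entries, as $M$ is fully indecomposable.
Hence $s \geq 2$, and each $C_j$ with $j \leq r$ contains at least $|C_j|-1 \geq s-1$ non-edges with ends in different rows.
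Since $r(s-1) \geq s$, we get
\[ N \;\geq\; \sum_{i=1}^k \binom{|R_i|}{2}+\sum_{j=1}^r (|C_j|-1) \;\geq\; \sum_{i=1}^k \binom{|R_i|}{2}+s \;\geq\; w(n+1), \]
where the third expression is the weight of $|R_1|+1,|R_2|,\dots,|R_k|$.
Equality requires $r=s=|C_1|=|C_2|=2$, so that all entries of $M$ are $1$, and it requires $3,2,|R_3|,\dots,|R_k|$ to be balanced.
This is (iii), and under (iii) equality holds throughout.

Finally, the bound is attained. For $n=k$, take a small matrix with a single $2$.
For $n>k$, a balanced sequence of sum $n+1$ has positive terms, two of which are at least $2$, so it comes from a matrix as in (ii).
\hspace*{\fill}$\Box$

\section{Open questions}
\label{SOpen}

For $d \geq 2$, a graph is {\em maximal $d$-fold $k$-colorable} if it has at least $d$ distinct $k$-colorings and each non-edge is separated by fewer than $d$ of them.
{\sc Kriesell} \cite{Kriesell} asks for a description of these graphs, which we do not have for $d>2$.
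The count in our Claim does carry over: such a graph is complete multipartite or its number of $k$-colorings is at most $2d-2$,
because each of them separates $xy$ or $yz$.
If $d-1=2^t$, then this bound is attained for $k=2$ by $t+2$ disjoint edges.
That graph has $2^{t+1}$ distinct $2$-colorings, and each non-edge is separated by half of them.

\begin{problem}
  For which $d$ is there, for some $k$, a maximal $d$-fold $k$-colorable graph that is not complete multipartite and has exactly $2d-2$ distinct $k$-colorings?
\end{problem}

\end{document}
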